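\documentclass[leqno,fleqn,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DEL}{\mathrm{Del}}
\newcommand{\YAO}{\mathrm{Yao}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short Proofs for Spanners of\\ Additively Weighted Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider non-overlapping disks in the plane, the distance between two disks being the length of the gap between them. Bose, Carmi and Couture proved that the Additively Weighted Delaunay graph of the disks is a $t$-spanner, where $t$ is the worst-case spanning ratio of the Delaunay triangulation of points. We give a half-page proof of this theorem, with the same constant. It triangulates a dense sample of the disks together with three surrounding points. The only property of disks that it uses is compactness, so the theorem holds for arbitrary compact sites. Independently of this proof, we shorten the analysis of the Additively Weighted Yao graph, and we show that the Delaunay edges that come only from degenerate Voronoi vertices can be discarded.
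\end{abstract}

\section{Introduction}

For a graph $G$ with non-negative edge weights, write $\delta_G(u,v)$ for the shortest-path distance between the vertices $u$ and $v$. A \emph{$t$-spanner} of $G$ is a spanning subgraph in which no such distance grows by a factor of more than $t$, and the least such $t$ is the \emph{spanning ratio} of the subgraph. In the classical setting, $G$ is the complete Euclidean graph on $n$ points and one looks for a spanner with $O(n)$ edges~\cite{smid07}.

In this paper, the vertices are non-overlapping disks, and each edge is weighted by the gap between its two disks. Bose, Carmi and Couture~\cite{bcc} introduced this setting. Their main theorem~\cite[Theorem~6.10]{bcc} says that the spanning ratio of the Additively Weighted Delaunay graph is at most the worst-case spanning ratio of the Delaunay triangulation of points. We give a simpler proof of that theorem.

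\subsection{Motivations}

The proof in~\cite{bcc} places finitely many points on the disks, in such a way that a path in their Delaunay triangulation gives a path in the Delaunay graph of the disks. We keep this plan. Nearly all of the work in~\cite{bcc}, however, goes into finding the points. Three lemmas describe the family of disks tangent to two given disks. A fourth cuts every other disk into five regions and finds representative points region by region. A fifth shrinks an empty circle to a tangent one.

None of these steps is needed. If two Voronoi cells are disjoint, then inside any bounded region they miss each other by a positive margin, and a sample of the disks that is finer than this margin cannot make them meet there. False adjacencies can therefore arise only far away, and three extra points around the disks rule those out. Once these three points are added, \emph{every} sufficiently dense sample works.

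\subsection{Paper Organization}

Section~\ref{sec-related} discusses earlier work, and Section~\ref{sec-def} fixes the notation. Section~\ref{sec-yao} gives a short proof of the other theorem of~\cite{bcc}, which concerns the Yao graph. The proof of the main theorem consists of Lemma~\ref{lem-sentinel} in Section~\ref{sec-sentinel} and the proof of Theorem~\ref{thm-main} in Section~\ref{sec-del}; it can be read directly after Section~\ref{sec-def}. Section~\ref{sec-degenerate} strengthens the theorem for degenerate inputs, and Section~\ref{sec-conclusion} has closing remarks.

\section{Related Work}\label{sec-related}

Dobkin, Friedman and Supowit~\cite{dobkin90} proved that Delaunay triangulations of points have spanning ratio at most $(1+\sqrt5)\pi/2$. Keil and Gutwin~\cite{keil92} lowered the bound to $2.42$, and Xia~\cite{xia13} to $1.998$. Recent preprints give a computer-assisted bound of $1.5949$~\cite{mo26} and announce the exact value~\cite{ramulus26}. The theorem of~\cite{bcc} transfers every such bound to disks. The closest work to ours is the original proof of that theorem, and we know of no other.

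Our ingredients are familiar in other contexts. Sugihara~\cite{sugihara93} approximated Voronoi diagrams of general figures by Voronoi diagrams of sample points. Reem~\cite{reem11} proved that, under separation and boundedness assumptions, Voronoi cells are stable under small changes of the sites. Enclosing the input in a large triangle is a standard device in the incremental construction of Delaunay triangulations~\cite[Chapter~9]{deberg97}. We use these ideas but none of the results. The last step of our main proof, which turns a path on points into a walk on disks, is the quotient argument of~\cite[Lemma~5.3]{bcc}.

The graph in Section~\ref{sec-yao} is the variant of the Yao graph~\cite{yao82} defined in~\cite{bcc}. We follow the usual induction for cone-based spanners~\cite{smid07}, and we treat each pair from its smaller disk, as do~\cite{bcc} and F\"urer and Kasiviswanathan~\cite{furer07}. In Section~\ref{sec-degenerate}, we triangulate cocircular points without creating shortcuts, an idea that appears in lower bound constructions for the Delaunay triangulation~\cite{bose11}.

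\section{Definitions and Notation}\label{sec-def}

We write $|pq|$ for the Euclidean distance between two points, and $|p|$ for the distance from $p$ to the origin. For non-empty compact sets $X$ and $Y$, let $d(X,Y)=\min\{|xy|:x\in X,\ y\in Y\}$. In this notation, a point stands for a one-element set.

Throughout, $\D$ is a set of $n$ closed disks with positive radii and pairwise disjoint interiors, and $U$ is their union. Disks may touch, and no general position is assumed. A disk $X$ has center $p_X$ and radius $r_X$, so for distinct $X,Y\in\D$, the number $d(X,Y)$ is the additive distance $|p_Xp_Y|-r_X-r_Y$. In every graph on $\D$, the edge $(X,Y)$ has weight $d(X,Y)$, and a \emph{spanner of $\D$} means a spanner of the complete graph. To show that $H$ is a $\tau$-spanner of $\D$, it suffices to show that $\delta_H(A,B)\le \tau\,d(A,B)$ for all distinct $A,B\in\D$, since this can be applied to each edge of a shortest path.

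Every finite non-collinear point set $S$ has a Delaunay triangulation, and each of its edges $pq$ is a chord of an empty circle~\cite{deberg97}. In other words, there is a point $c$ with
\begin{equation}\label{eq-empty}
|cp|=|cq|=d(c,S).
\end{equation}

\begin{definition}\label{def-t}
We denote by $t$ the least number such that, in every Delaunay triangulation of a finite point set, any two vertices $a$ and $b$ are joined by a path of length at most $t|ab|$.
\end{definition}

This is the constant in the theorem of~\cite{bcc}. All we need to know about its value is that $1\le t<\infty$~\cite{dobkin90}.

\section{The Additively Weighted Yao Graph}\label{sec-yao}

Fix an angle $\theta=2\pi/k\le0.228$, with $k$ an integer, and let $\kappa=2\sin(\theta/2)$. Around the center of each disk, divide the plane into $k$ half-open cones of angle $\theta$.

\begin{definition}
Let $D\in\D$, and fix a cone with apex $p_D$. A disk $F\neq D$ centered in this cone is \emph{blocking} if it meets both bounding rays, \emph{far} if $d(D,F)\ge r_D$, and a \emph{candidate} if it is blocking or far. For each $D$ and each cone, the graph $\YAO(\theta,\D)$ of~\cite{bcc} joins $D$ to a closest blocking disk and to a closest far disk, when these exist.
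\end{definition}

In particular, $D$ is joined to a closest candidate in each cone that has one. A single inequality handles both kinds of candidates.

\begin{lemma}\label{lem-yao}
If $F$ and $G$ are distinct candidates in the same cone of $D$, and $d(D,G)\le d(D,F)$, then $d(F,G)<d(D,F)-(1-2\kappa)\,d(D,G)$.
\end{lemma}

\begin{proof}
Name the two disks $X$ and $Y$ so that $s:=|p_Dp_Y|\le|p_Dp_X|$. Rotating $p_Y$ about $p_D$ onto the segment $p_Dp_X$ displaces it by less than $\kappa s$, so $|p_Xp_Y|<|p_Dp_X|-s+\kappa s$. Subtracting $r_X+r_Y$ gives
\[
d(X,Y)<d(D,X)-d(D,Y)+(\kappa s-2r_Y).
\]
If $Y$ is blocking, it meets a ray at an angle of at least $\theta/2$ from $p_Dp_Y$, so $\kappa s-2r_Y\le0$. If $Y$ is far, then $s\le2d(D,Y)+r_Y$. In both cases $\kappa s-2r_Y\le2\kappa\,d(D,Y)$, and hence
\[
d(X,Y)<d(D,X)-(1-2\kappa)\,d(D,Y).
\]
If $X=F$, this is the claim. If $X=G$, exchanging $X$ and $Y$ does not decrease the right-hand side, and the claim follows again.
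\end{proof}

\begin{theorem}\label{thm-yao}
The graph $\YAO(\theta,\D)$ is a $\tau$-spanner of $\D$ for $\tau=1/(1-2\kappa)$.
\end{theorem}

\begin{proof}
We show, by induction on the rank of $d(D,F)$, that any two disks $D$ and $F$ are joined by a path of length at most $\tau\,d(D,F)$. Assume $r_D\le r_F$, and consider the cone of $D$ containing $p_F$. If $F$ is not far, then $|p_Dp_F|<3r_F$, so both bounding rays pass within $3r_F\sin\theta<r_F$ of $p_F$, and $F$ is blocking. Thus $F$ is a candidate.

Let $G$ be a closest candidate in this cone that is joined to $D$. If $G=F$, we are done. Otherwise, Lemma~\ref{lem-yao} gives $d(F,G)<d(D,F)$. By induction and the same lemma, there is a path from $D$ to $F$ of length at most $d(D,G)+\tau\,d(F,G)\le\tau\,d(D,F)$.
\end{proof}

Since $\sin2\theta\ge\kappa$, we have $1-2\kappa\ge\cos2\theta-\sin2\theta-\kappa$, so this implies the bound $1/(\cos2\theta-\sin2\theta-\kappa)$ of~\cite[Theorem~4.3]{bcc}. The graph has at most $2kn$ edges, and $\tau\to1$ as $k\to\infty$.

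\section{Sentinel Points}\label{sec-sentinel}

The main proof needs one tool, which keeps the centers of empty circles in a bounded region.

\begin{definition}
The \emph{sentinels} are the vertices of a fixed equilateral triangle inscribed in the circle of radius $3$ about the origin. We denote the set of sentinels by $Z$.
\end{definition}

\begin{lemma}\label{lem-sentinel}
If $|p|\le1$ and $|cp|\le d(c,Z)$, then $|c|\le8$.
\end{lemma}

\begin{proof}
We may assume $|c|\ge1$. Seen from the origin, some sentinel $z$ makes an angle of at most $\pi/3$ with $c$. By the triangle inequality and the law of cosines,
\[
(|c|-1)^2\le|cp|^2\le|cz|^2\le|c|^2-3|c|+9,
\]
which simplifies to $|c|\le8$.
\end{proof}

\section{The Additively Weighted Delaunay Graph}\label{sec-del}

The Additively Weighted Voronoi cell of $X\in\D$ consists of the points $c$ at which $X$ minimizes $|cp_X|-r_X$. Because the disks do not overlap, this is the same as asking that $d(c,X)=d(c,U)$. We then call $X$ a \emph{nearest disk} of $c$.

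\begin{definition}\label{def-del}
Two distinct disks are \emph{adjacent} if both are nearest disks of some point $c$. The \emph{Additively Weighted Delaunay graph} $\DEL(\D)$ has an edge for each adjacent pair.
\end{definition}

Equivalently, some disk (the one with center $c$ and radius $d(c,U)$) touches both of them and overlaps no member of $\D$. This is the description of the edges given in~\cite[Proposition~6.1]{bcc}.

\begin{theorem}\label{thm-main}
The graph $\DEL(\D)$ is a $t$-spanner of $\D$.
\end{theorem}

\begin{proof}
Translate and scale so that $U$ lies in the open disk of radius $1/t$ about the origin. Let $A,B\in\D$ be distinct, and choose $a\in A$ and $b\in B$ with $|ab|=d(A,B)$. If $a=b$, then $A$ and $B$ are adjacent (take $c=a$), so assume $a\neq b$.

\textbf{The sample.} If $X$ and $Y$ are distinct and not adjacent, then the continuous function $c\mapsto\max\{d(c,X),d(c,Y)\}-d(c,U)$ is positive everywhere. It therefore has a positive minimum on the disk $|c|\le8$. As there are finitely many pairs, some $\epsilon>0$ satisfies
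\begin{equation}\label{eq-gap}
\max\{d(c,X),d(c,Y)\}\ge d(c,U)+\epsilon
\end{equation}
for all such pairs and all $|c|\le8$. Since $U$ is compact, there is a finite set $P\subseteq U$, containing $a$ and $b$, such that every point of $U$ is at distance less than $\epsilon$ from $P$. Assign to each $p\in P$ a disk $D_p\in\D$ containing it, with $D_a=A$ and $D_b=B$.

\textbf{The path.} A Delaunay triangulation of $P\cup Z$ contains a path from $a$ to $b$ of length at most $t|ab|<2$. The sentinels are at distance more than $2$ from $a$, so all vertices of the path are in $P$. Let $pq$ be one of its edges. By~\eqref{eq-empty}, there is a point $c$ with $|cp|=|cq|=d(c,P\cup Z)$, and $|c|\le8$ by Lemma~\ref{lem-sentinel}. Moreover,
\[
\max\{d(c,D_p),d(c,D_q)\}\le|cp|\le d(c,P)<d(c,U)+\epsilon.
\]
By~\eqref{eq-gap}, the disks $D_p$ and $D_q$ are equal or adjacent. Also, $d(D_p,D_q)\le|pq|$. Replacing each vertex $p$ of the path by $D_p$, and dropping consecutive repetitions, thus gives a walk from $A$ to $B$ in $\DEL(\D)$ of length at most $t|ab|=t\,d(A,B)$.
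\end{proof}

The proof never uses the shape of the disks. With adjacency as in Definition~\ref{def-del}, it applies unchanged to any finite family of non-empty compact sets in the plane, such as segments or polygons.

Density alone would not be enough. Take three disjoint unit disks centered on a horizontal line; the outer two are not adjacent. Suppose that $P$ contains the topmost points of the outer disks but not that of the middle one. Then these two points span an edge of the convex hull of $P$, and hence a Delaunay edge of $P$, however dense $P$ is. The sentinels remove such edges.

For disjoint disks, the argument also yields a plane spanner in the manner of~\cite{bcc}. Put a closest pair of points for every two disks into $P$, so that one triangulation serves all pairs. Between any two disks, keep only the shortest edge of this triangulation, if there is one. These segments do not cross, each represents an edge of $\DEL(\D)$, and the bound above still holds when they are weighted by their own lengths.

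\section{Degenerate Voronoi Vertices}\label{sec-degenerate}

The proof of the theorem of~\cite{bcc} is now complete, and this section goes beyond it. When a point has four or more nearest disks, Definition~\ref{def-del} can make two disks adjacent although their cells share only that point. One may prefer to leave such edges out of the dual graph. We show that this does not affect the bound.

\begin{definition}
Two disks are \emph{strictly adjacent} if they are the only two nearest disks of some point. The strictly adjacent pairs form the subgraph $\DEL^\circ(\D)$ of $\DEL(\D)$.
\end{definition}

A \emph{Voronoi vertex} is a point $v$ with at least three nearest disks. There are finitely many of them~\cite{fortune87}. Three non-overlapping disks cannot share a point. Hence $v\notin U$, and the disk $C_v$ with center $v$ and radius $d(v,U)$ touches the nearest disks of $v$ at distinct points. These points are the vertices of a convex polygon $Q_v$.

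\begin{lemma}\label{lem-sides}
Disks $X$ and $Y$ that contain consecutive vertices of $Q_v$ are strictly adjacent.
\end{lemma}

\begin{proof}
For each nearest disk $F$ of $v$, let $u_F$ be the unit vector from $v$ towards $p_F$. Uniformly over unit vectors $u$,
\[
d(v+\eta u,F)=d(v,U)-\eta\,(u\cdot u_F)+O(\eta^2).
\]
Let $u$ range over the closed arc from $u_X$ to $u_Y$ that contains no other $u_F$. On this arc, $\max\{u\cdot u_X,u\cdot u_Y\}>u\cdot u_F$ for each other $F$. So for a small fixed $\eta>0$, all the points $v+\eta u$ have their nearest disks among $X$ and $Y$. The disk $X$ is nearer at $u=u_X$ and $Y$ is nearer at $u=u_Y$, so they tie somewhere in between.
\end{proof}

Given a real function $f$, call a segment $pq$ \emph{good} if $|f(p)-f(q)|\le|pq|$.

\begin{lemma}\label{lem-diagonals}
A strictly convex polygon whose sides are good can be triangulated with good diagonals.
\end{lemma}

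\begin{proof}
Let the vertices be $q_1,\dots,q_m$ in cyclic order, with $m\ge4$. By induction, it suffices to find one good diagonal. The numbers $g_i=f(q_{i+2})-f(q_i)$, with indices modulo $m$, sum to zero. After a cyclic shift, we may therefore assume $g_1\ge0\ge g_2$. Then
\begin{align*}
|g_1|+|g_2|&=f(q_2)-f(q_1)+f(q_3)-f(q_4)\\
&\le|q_1q_2|+|q_3q_4|\le|q_1q_3|+|q_2q_4|,
\end{align*}
where the last step is the triangle inequality at the crossing point of $q_1q_3$ and $q_2q_4$. Hence one of these two diagonals is good.
\end{proof}

\begin{theorem}
The graph $\DEL^\circ(\D)$ is a $t$-spanner of $\D$.
\end{theorem}

\begin{proof}
Translate and scale so that $U$ and all the disks $C_v$ lie in the open disk of radius $1/t$ about the origin. Choose $A,B,a,b$ as in the proof of Theorem~\ref{thm-main}. For $p\in X\in\D$, let
\[
f(p)=\min\{\delta_{\DEL^\circ(\D)}(A,X),\ t|ab|+1\}.
\]
Touching disks are joined by an edge of weight zero, so $f$ is well defined and locally constant on $U$. We have $f(a)=0$, and we must show $f(b)\le t|ab|$. Every segment between strictly adjacent disks is good. By Lemmas~\ref{lem-sides} and~\ref{lem-diagonals}, we can choose good diagonals that triangulate each $Q_v$.

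Fix $0<\lambda<1$. Let $K$ be the set of triples $(c,p,q)$, with $|c|\le8$ and $p,q\in U$, such that
\begin{enumerate}
\item $f(p)\neq f(q)$ and $|pq|\le\lambda|f(p)-f(q)|$, and
\item $pq$ crosses no chosen diagonal.
\end{enumerate}
Here, two segments cross if they meet transversally at a point interior to both. Crossing is an open condition and $f$ is locally constant, so $K$ is compact.

We claim that $\max\{|cp|,|cq|\}>d(c,U)$ on $K$. Otherwise, $p$ and $q$ are both nearest points of $U$ to $c$, and they lie in different disks by condition~1. If $c$ has only two nearest disks, then these are strictly adjacent. If it has more, then by condition~2, $pq$ is a side or a chosen diagonal of $Q_c$. Either way $pq$ is good, contrary to condition~1. By compactness, there is an $\epsilon>0$ such that $\max\{|cp|,|cq|\}\ge d(c,U)+\epsilon$ on $K$.

Choose $P$ as before for this $\epsilon$, and add to it the vertices of every $Q_v$. Each $C_v$ meets $P\cup Z$ exactly in the vertices of $Q_v$, so $Q_v$ is a face of the Delaunay subdivision of $P\cup Z$. Hence some Delaunay triangulation of $P\cup Z$ contains all the chosen diagonals. As before, it has a path from $a$ to $b$ of length at most $t|ab|$ that avoids $Z$, and each edge $pq$ of this path has a point $c$ with $|c|\le8$ and $|cp|=|cq|<d(c,U)+\epsilon$. Thus $(c,p,q)\notin K$. Condition~2 holds because the triangulation is plane, so condition~1 fails, and $\lambda|f(p)-f(q)|\le|pq|$. Summing along the path gives $\lambda f(b)\le t|ab|$. Letting $\lambda\to1$ completes the proof.
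\end{proof}

\section{Conclusion}\label{sec-conclusion}

We have proved the theorem of Bose, Carmi and Couture, with the same constant, from one compactness argument and one use of the law of cosines. The proof extends it to arbitrary compact sites. Our sample serves only in the analysis, and its size plays no role in the theorem or in the construction of $\DEL(\D)$. Unlike the $O(n^3)$ representative points of~\cite{bcc}, however, it comes with no size bound in terms of $n$, so we claim no running time for the plane spanner of Section~\ref{sec-del}. It is natural to ask which other bounds for Delaunay graphs of points, such as those for convex distance functions, pass to general sites in the same way.

\begin{thebibliography}{99}

\bibitem{deberg97}
M.~de Berg, M.~van Kreveld, M.~Overmars and O.~Schwarzkopf.
\emph{Computational Geometry: Algorithms and Applications}. Springer, 1997.

\bibitem{bcc}
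P.~Bose, P.~Carmi and M.~Couture.
Spanners of additively weighted point sets. arXiv:0801.4013, 2008.
Journal version in \emph{J. Discrete Algorithms} 9, 2011. Statement numbers and comparisons refer to the arXiv version.

\bibitem{bose11}
P.~Bose, L.~Devroye, M.~L\"offler, J.~Snoeyink and V.~Verma.
Almost all Delaunay triangulations have stretch factor greater than $\pi/2$.
\emph{Comput. Geom.} 44:121--127, 2011.

\bibitem{dobkin90}
D.~P. Dobkin, S.~J. Friedman and K.~J. Supowit.
Delaunay graphs are almost as good as complete graphs.
\emph{Discrete Comput. Geom.} 5:399--407, 1990.

\bibitem{fortune87}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica} 2:153--174, 1987.

\bibitem{furer07}
M.~F\"urer and S.~P. Kasiviswanathan.
Spanners for geometric intersection graphs. arXiv:cs/0605029, 2006.

\bibitem{keil92}
J.~M. Keil and C.~A. Gutwin.
Classes of graphs which approximate the complete Euclidean graph.
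\emph{Discrete Comput. Geom.} 7:13--28, 1992.

\bibitem{mo26}
G.~Mo, K.~Cheng and H.~Ding.
The stretch factor of planar Delaunay triangulations is nearly determined. arXiv:2609.07979, 2026.

\bibitem{smid07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{ramulus26}
Ramulus: A multi-agent system for sustained research, from first idea to closure. arXiv:2612.41435, Section~3.

\bibitem{reem11}
D.~Reem.
The geometric stability of Voronoi diagrams with respect to small changes of the sites. arXiv:1103.4125, 2011.

\bibitem{sugihara93}
K.~Sugihara.
Approximation of generalized Voronoi diagrams by ordinary Voronoi diagrams.
\emph{CVGIP: Graphical Models and Image Processing} 55:522--531, 1993.

\bibitem{xia13}
G.~Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
\emph{SIAM J. Comput.} 42:1620--1659, 2013.

\bibitem{yao82}
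A.~C. Yao.
On constructing minimum spanning trees in $k$-dimensional spaces and related problems.
\emph{SIAM J. Comput.} 11:721--736, 1982.

\end{thebibliography}

\end{document}
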